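\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
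\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ld}{ld}

\title[Fano compactifications of character varieties]{Fano compactifications of free group character varieties for all reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cummings and Manon proved that a compactification of the $\SL_2(\Cc)$ free group character variety is Fano, and expected the same of the compactifications of Biswas, Lawton, and Ramras. We prove this, and its analogue for every connected reductive group, for all free groups of rank $g\geq 2$. In contrast with the $\SL_2(\Cc)$ case, these varieties are usually not Gorenstein. By modifying the boundary we obtain Gorenstein Fano compactifications for all $g \geq 2$ when the group is semisimple of classical type, and for all large $g$ when it is any connected reductive group.
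\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group and let $F_g$ be a free group of rank $g \geq 2$. The \emph{character variety} $\cx(F_g,G)=G^g\git G$ parametrizes the completely reducible representations $F_g\to G$ up to conjugation. Cummings and Manon \cite{CM} studied its compactification $Q^g\git \SL_2$ for $G=\SL_2$, where $Q\supset \SL_2$ is the smooth quadric threefold. They proved that the boundary has $g$ components $D_i$, that $\sum D_i$ is very ample, and that $3\sum D_i$ is anticanonical, so that this variety is Gorenstein Fano. They expected the Fano property to hold as well for compactifications like those of Biswas, Lawton, and Ramras \cite{BLR}, in which $Q$ is replaced by the wonderful compactification $\overline G$ of an adjoint group.

We call a normal projective variety \emph{Fano} if its anticanonical divisor is $\Qq$-Cartier and ample. A \emph{group compactification} of $G$ is a normal projective $G\times G$-variety $X$ with dense open orbit $G$. Every $G$ has Fano group compactifications, and $\overline G$ is one when $G$ is adjoint. For a Fano $X$ we put
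\[
\fX_g(X)=X^g\git G,
\]
where $G$ acts by simultaneous conjugation and the linearization is anticanonical. Our first result confirms the expectation of \cite{CM} for all $G$ and $X$.

\begin{theorem}\label{thm-main}
Let $X$ be a Fano group compactification of $G$ with boundary components $E_1,\dots,E_r$, and let $a_j$ be the order of the pole of the invariant volume form of $G$ along $E_j$. For every $g\geq2$, the boundary $\fX_g(X)\setminus\cx(F_g,G)$ consists of $gr$ prime divisors $D_{ij}$, and
\[
-K_{\fX_g(X)}=\sum_{i=1}^g\sum_{j=1}^r a_jD_{ij}.
\]
The variety $\fX_g(X)$ is Fano and has klt singularities. In particular this holds for the Biswas--Lawton--Ramras compactification $\fX_g(\overline G)$.
\end{theorem}

The theorem is false for $g=1$, and the linearization is essentially forced; see Remarks \ref{rem-rankone} and \ref{rem-linearization}. The proof uses no toric degeneration. We show that conjugation is free at the general point of each boundary divisor of $X^g$, and we descend the volume form.

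The Gorenstein property is more delicate. If $G$ is simple and simply connected, let $X_G$ be the group compactification whose polytope is a dilate of the union of the Weyl translates of the fundamental alcove. For $\SL_2$ this is the quadric $Q$.

\begin{theorem}\label{thm-gorenstein}
Let $g\geq2$.
\begin{enumerate}
\item Let $G$ be simple and simply connected, with dual Coxeter number $h^\vee$. The Fano variety $\fX_g(X_G)$ has $g$ boundary components $D_i$. They form a basis of its class group, and its anticanonical class is $(2h^\vee-1)\sum D_i$.
\item If $G$ is special linear or symplectic, then $\sum D_i$ is Cartier and $\fX_g(X_G)$ is Gorenstein. For every other simple, simply connected $G$, there is no Fano group compactification $X$ for which $\fX_g(X)$ is Gorenstein.
\item For $G$ adjoint, $\fX_g(\overline G)$ is Gorenstein if and only if $G$ is a product of copies of $\PGL_2$.
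\end{enumerate}
\end{theorem}

So for most groups a Gorenstein Fano compactification has to come from another construction. We give one which lowers the order of the pole of the volume form without enlarging the isotropy at infinity.

\begin{theorem}\label{thm-existence}
Let $g\geq 2$. The variety $\cx(F_g,G)$ is a dense open subset of a Gorenstein Fano variety with canonical singularities in each of the following cases:
\begin{enumerate}
\item $G$ is semisimple with no exceptional factor, or $[G,G]$ is simple of classical type;
\item $G$ is semisimple and $g\geq g_0$, where $g_0$ is an absolute constant;
\item $G$ is arbitrary and $g$ is sufficiently large in terms of the root system of $G$.
\end{enumerate}
\end{theorem}

In particular, this covers all but finitely many pairs $(G,g)$ with $G$ simple. We do not settle the cases outside this list; see Question \ref{question}.

Lawton and Manon \cite{LM} showed that $\cx(F_g,G)$ itself is Gorenstein. The compactification in \cite{CM} comes from \cite{Man18}, and Manon \cite{Man14} built others from conformal blocks. For $\fX_g(\overline G)$, normality, simple connectedness and a description of the boundary are in \cite{BLR}. Log Calabi--Yau compactifications of \emph{relative} character varieties were constructed by Whang \cite{Wha} and Arg\"uz--Bousseau \cite{ArB} for $\SL_2$. Su \cite{Su} constructed them for reductive groups and generic monodromy, and his can be taken of Fano type. Enwright, Francone, Moraga, and Spink \cite{EFMS} found klt Fano compactifications of locally acyclic cluster varieties, and observed that a Fano compactification with canonical singularities is a much stronger requirement.

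\begin{example}
For $G=\SL_n$ the variety $X_G$ is a hyperplane section of $\Gr(n,2n)$, and $\fX_g(X_G)$ is Gorenstein Fano of index $2n-1$. For $G=\PGL_3$ the anticanonical divisor of $\fX_g(\overline G)$ is $3\sum_i(D_{i1}+D_{i2})$, which is ample but not Cartier.
\end{example}

\section{The compactification $\fX_g(X)$}\label{sec-compactification}

Fix a maximal torus $T\subset G$ and opposite maximal unipotent subgroups $U,U^-$ normalized by $T$. Let $W$ be the Weyl group, $2\rho$ the sum of the positive roots, and $V_\lambda$ the irreducible module of highest weight $\lambda$. Conjugation factors through the adjoint group $G_\ad\supset T_\ad$. A \emph{volume form} on a normal variety is a rational form of top degree with no zeros or poles in codimension one.

We use the following facts about a group compactification $X$; see \cite[Chapter 6]{BK}, \cite[Section 2]{AB}, \cite{Tim} and \cite{Pas}.

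\begin{enumerate}[label=(\alph*)]
\item Each boundary component $E_j$ corresponds to a primitive dominant cocharacter $v_j$. The nonzero matrix coefficients of $V_\lambda$ have a pole of order $\langle\lambda,v_j\rangle$ along $E_j$. The big cell $U^-TU$ extends to an open subset $U^-\times T_j\times U$ of $X$ meeting $E_j$, where $T_j\supset T$ is the toric variety of the ray through $-v_j$. On the big cell the invariant volume form is $\tau^{2\rho}\,du^-\,d\tau\,du$, with $d\tau$ invariant on $T$. Hence
\[
-K_X=\sum a_jE_j,\qquad a_j=1+\langle2\rho,v_j\rangle .
\]
\item Fano group compactifications correspond bijectively to polytopes
\[
P=\{\lambda\mid\langle w\lambda,v_j\rangle\leq 1+\langle2\rho,v_j\rangle\text{ for all }w\in W\text{ and all }j\}
\]
in which every inequality defines a facet. For $k$ sufficiently divisible, $-kK_X$ embeds $X$ as the closure of $G$ in $\Pp(\End V)$, where $V=\bigoplus_{\lambda\in kP}V_\lambda$. The closure $\overline T$ is the toric variety of $P$, and it meets every $G\times G$-orbit. If $K_X$ is Cartier, then $P$ is a lattice polytope.
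\item Normal spherical varieties have rational singularities, and their orbit closures are again normal and spherical. If they are $\Qq$-Gorenstein, they are klt. This applies to $X$.
\end{enumerate}

Let $X$ be Fano and embedded as in (b). Let $\sigma$ be the invariant section of $\co(1)$ with divisor $k\sum a_jE_j$. Points of $\overline T$ are represented by nonzero diagonal matrices, and some power of such a matrix has nonzero trace. So $\overline T\subset X^{ss}$, and \emph{every $G\times G$-orbit in $X$ contains a point which is semistable for conjugation.}

Put $Z=X^g$, let $E_{ij}\subset Z$ be the preimage of $E_j$ under the $i$th projection, and let $\pi:Z^{ss}\to\fX_g(X)$ be the quotient map. The nonvanishing locus of $\sigma^{\boxtimes g}$ is $G^g$. Therefore $\cx(F_g,G)$ is open in the normal projective variety $\fX_g(X)$, and its complement is the union of the irreducible closed sets $D_{ij}=\pi(E_{ij}\cap Z^{ss})$. Let $Z^\circ$ be the open set of stable points with trivial stabilizer in $G_\ad$. On $Z^\circ$ the map $\pi$ is a principal $G_\ad$-bundle.

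\begin{proposition}\label{prop-stable}
The set $Z^\circ$ meets every $E_{ij}$. Hence the $D_{ij}$ are distinct prime divisors, and $\pi^*D_{ij}=E_{ij}$ on $Z^\circ$.
\end{proposition}

\begin{proof}
We may take $i=1$. The chart in (a) shows that $T_\ad$ acts faithfully on $E_j$, since it acts faithfully on $U$. The linear span of $E_j$ is a $G_\ad$-module, so its weights sum to zero. Every nontrivial one-parameter subgroup $\kappa$ of $T_\ad$ thus has both positive and negative weights on it.

Choose $x\in E_j\cap X^{ss}$ with a nonzero component in every weight space of this span. Then $x$ has trivial stabilizer in $T_\ad$, and Mumford's weight $\mu(x,\kappa)$ is positive for all such $\kappa$. Choose $h\in T$ whose centralizer in $G_\ad$ is $T_\ad$. The point $z=(x,h,1,\dots,1)$ has trivial stabilizer.

Let $\kappa$ now be any nontrivial one-parameter subgroup of $G_\ad$. All coordinates of $z$ are semistable, so $\mu(z,\kappa)$ is a sum of nonnegative terms. Suppose $\mu(h,\kappa)=0$. Then $\sigma$ does not vanish at $\lim_{s\to0}\kappa(s)h\kappa(s)^{-1}$, so this limit lies in $G$. That is, $h$ lies in the parabolic subgroup defined by $\kappa$. As $T$ is the only maximal torus containing $h$, this parabolic contains $T$, and one of its elements conjugates $\kappa$ into $T_\ad$. Such a conjugation does not change $\mu(x,\kappa)$ \cite[Proposition 2.7]{MFK}, so $\mu(x,\kappa)>0$. In all cases $\mu(z,\kappa)>0$, and $z$ is stable.
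\end{proof}

Suppose that $G_\ad$ acts on a normal affine variety $Y$, and that $\pi:Y\to Y\git G_\ad$ is a principal bundle over a dense open set. Let $\xi$ be the wedge product of the vector fields given by a basis of the Lie algebra of $G_\ad$. If $\Omega$ is an invariant volume form on $Y$, the contraction $\iota_\xi\Omega$ is invariant and horizontal. So it equals $\pi^*\eta$ for a rational form $\eta$ of top degree on the quotient. The next lemma is a case of the results of Knop \cite{Kno}; we include the short proof.

\begin{lemma}\label{lem-knop}
If $\Cc[Y]$ is factorial and the points with infinite stabilizer have codimension at least two, then $\eta$ is a volume form.
\end{lemma}

\begin{proof}
The group $G_\ad$ is connected and has no nontrivial characters, so the prime factors of an invariant function are invariant. Thus each prime divisor $D$ of the quotient is cut out by an invariant $f$ which is prime in $\Cc[Y]$. At a general point of $E=\{f=0\}\subset Y$ we have $df\neq0$ and $E\to D$ is smooth, so $\pi$ is smooth there. Hence $\ord_D\eta=\ord_E\iota_\xi\Omega$. This is zero, because $\xi$ vanishes only where the stabilizer is infinite.
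\end{proof}

From now on $\Omega$ is the bi-invariant volume form of $G^g$, and $\eta$ is the resulting form on $\cx(F_g,G)$. It is invariant under translation by the center of $G^g$.

\begin{proposition}\label{prop-volume}
The points of $G^g$ with infinite stabilizer in $G_\ad$ have codimension at least two, and $\eta$ is a volume form on $\cx(F_g,G)$.
\end{proposition}

\begin{proof}
These points form a proper closed invariant subset. Suppose it has a component $E$ of codimension one. Since $g\geq2$, $E$ dominates some factor $G$. Its fiber over a general $h\in T$ is then a divisor in $G^{g-1}$, each point of which is fixed by a nontrivial element of $T_\ad$. A torus has finitely many stabilizers on an affine variety, so this divisor lies in a finite union of sets $C_G(s)^{g-1}$ with $1\neq s\in T_\ad$. Each centralizer $C_G(s)$ misses a pair of opposite root subgroups, so it has codimension at least two. This is a contradiction.

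Write $G=G'/\Phi$, where $G'$ is the product of a simply connected semisimple group and a torus, and $\Phi$ is finite and central. Lemma \ref{lem-knop} applies to $G'^g$, so the form $\eta'$ on $\cx(F_g,G')$ is a volume form. It is the pullback of $\eta$ under the finite map to $\cx(F_g,G)=\cx(F_g,G')/\Phi^g$. If a prime divisor $D'$ lies over $D$ with ramification index $d$, then $1=1+\ord_{D'}\eta'=d(1+\ord_D\eta)$. Hence $\ord_D\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
On $Z^\circ$, contraction with $\xi$ identifies $\omega_Z$ with the pullback of the canonical bundle of the quotient. By Proposition \ref{prop-stable}, $\eta$ has a pole of order $a_j$ along $D_{ij}$. With Proposition \ref{prop-volume} this gives $-\dv\eta=\sum a_jD_{ij}$.

For $k$ sufficiently divisible, $\co(1)^{\boxtimes g}$ descends to an ample line bundle on $\fX_g(X)$, and $\sigma^{\boxtimes g}$ descends to a section with divisor $k\sum a_jD_{ij}$. So $\fX_g(X)$ is Fano. The variety $Z$ is klt by (c), and a reductive quotient of a klt variety is of klt type \cite{BGLM}. Since $\fX_g(X)$ is $\Qq$-Gorenstein, it is klt.
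\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gorenstein}(1)]
The variety $X_G$ is given in (b) by the single cocharacter $\theta^\vee$, the coroot of the highest root, and $1+\langle2\rho,\theta^\vee\rangle=2h^\vee-1$. The ring $\Cc[\cx(F_g,G)]$ is factorial and its units are constant, so the boundary components form a basis of the class group. The rest is Theorem \ref{thm-main}.
\end{proof}

\begin{remark}\label{rem-rankone}
For $g=1$ one has $\fX_1(\overline G)=\overline T/W$ \cite{HS}. Take $G=\PSO_8$, with simple roots $\alpha_j$. The ramification divisor of $\overline T\to\overline T/W$ is the sum of the closures of the kernels of the positive roots. By the Hurwitz formula, the anticanonical class pulls back to the class on $\overline T$ given by the weight $\rho+\sum\alpha_j$. This weight vanishes on the coroot of the trivalent node, so $\fX_1(\overline G)$ is not Fano.
\end{remark}

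\begin{remark}\label{rem-linearization}
The construction in \cite{BLR} allows any ample divisor $\sum b_jE_j$ with $b_j>0$ in place of $-K_X$. The proof of Proposition \ref{prop-stable} applies unchanged, so all the resulting quotients are isomorphic in codimension one. Such a quotient is therefore Fano exactly when it coincides with $\fX_g(X)$.
\end{remark}

\section{The Gorenstein property}\label{sec-gorenstein}

In this section we finish the proof of Theorem \ref{thm-gorenstein}. Since klt varieties are Cohen--Macaulay, $\fX_g(X)$ is Gorenstein exactly when its canonical divisor is Cartier.

\begin{lemma}\label{lem-descent}
Let $L=\sum b_jE_j$ be an integral divisor which is a positive rational multiple of $\sum a_jE_j$. Then $\Delta=\sum b_jD_{ij}$ is Cartier if and only if $L$ is Cartier and every semisimple element of $G$ which fixes a point of $Z^{ss}$ acts trivially on the fiber of $\co(L)^{\boxtimes g}$ there.
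\end{lemma}

\begin{proof}
The divisor $\Delta$ is $\Qq$-Cartier and $\pi^*\Delta=\sum b_jE_{ij}$. If $\Delta$ is Cartier, so is its pullback, and stabilizers act trivially on the fibers. As $Z^{ss}\supset X^{ss}\times G^{g-1}$ and $X^{ss}$ meets every $G\times G$-orbit, $L$ is Cartier. Conversely, the Jordan decomposition shows that all stabilizers act trivially. The line bundle and its invariant section then descend by Kempf's lemma \cite[Theorem 2.3]{DN}.
\end{proof}

\subsection{The classical groups}\label{subsec-classical}

Let $G\subset\SL_n$ be one of $\SL_n$, $\Sp_n$ ($n$ even), or $\SO_n$ ($n\geq3$). Sending a matrix to its graph embeds $G$ in $\Gr(n,\Cc^n\oplus\Cc^n)$, as in the theory of generalized parabolic bundles \cite{BBH}. Let $X$ be the closure of $G$ and let $H$ be the Pl\"ucker class. We write points of the Grassmannian as row spaces of $n\times 2n$ matrices $(A\,|\,B)$.
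\[
\begin{array}{c|c|c}
G&X&-K_X\\\hline
\SL_n&\{\det A=\det B\}&(2n-1)H\\
\Sp_n&\text{Lagrangian Grassmannian}&(n+1)H\\
\SO_n&\text{spinor variety}&(n-1)H
\end{array}
\]

In each case $X$ is normal and its boundary is a single prime divisor $E\sim H$. For $\SL_n$, the hypersurface is singular only where both $A$ and $B$ have corank at least two, and the boundary $\{\det A=\det B=0\}$ is integral. In the other cases $\Pic X$ is generated by $H$ and $H/2$ respectively, while $\Pic G$ is $0$ and $\Zz/2$. The claim follows from the exact sequence $0\to\bigoplus\Zz E_j\to\Pic X\to\Pic G\to0$.

For $\SL_n$ and $\Sp_n$ the coefficient of $H$ is $2h^\vee-1$. Since $\theta^\vee$ is the unique nonzero dominant element of least height in the coroot lattice, (a) shows that $X=X_G$ in these two cases.

\begin{proposition}\label{prop-classical}
For these three compactifications, $\sum D_i$ is Cartier on $\fX_g(X)$.
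\end{proposition}

\begin{proof}
Let a semisimple $s\in G$ fix a semistable tuple of subspaces $(\Sigma_1,\dots,\Sigma_g)$. Write $\Cc^n=\bigoplus_cN_c$ and $\Sigma_i=\bigoplus_c\Sigma_{i,c}$ for the eigenspace decompositions, and put
\[
d_c=g\dim N_c-\sum_i\dim\Sigma_{i,c}.
\]
Note that $\sum d_c=0$. An element of $G$ which acts on each $N_c$ by a scalar $z_c$ fixes the tuple, and it acts on the fiber of $\co(H)^{\boxtimes g}$ by $\prod z_c^{d_c}$. By semistability this character is trivial on the identity component of the group of such elements.

For $\SL_n$ this says that $(d_c)$ is proportional to $(\dim N_c)$, so every $d_c$ is zero. For $\Sp_n$ and $\SO_n$ it says that $d_c=d_{1/c}$. In these cases $\Sigma_{i,-1}$ is isotropic of half the dimension in the orthogonal summand $N_{-1}\oplus N_{-1}$, so $d_{-1}=0$ as well. Thus $\prod c^{d_c}=1$ in all cases, and Lemma \ref{lem-descent} applies.
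\end{proof}

\subsection{A parity condition on the polytope}

We return to an arbitrary Fano group compactification $X$, with polytope $P$.

\begin{lemma}\label{lem-parity}
Suppose that $\fX_g(X)$ is Gorenstein. Let $p$ be a vertex of $P$, let $\alpha$ be a root, and put $q=s_\alpha p$. Then $\langle p,\alpha^\vee\rangle$ is an even integer in each of the following cases:
\begin{enumerate}
\item $[p,q]$ is an edge of $P$, and $\alpha$ is primitive in the character lattice of $T$;
\item there are an involution $w\in W$ and a root $\beta$ with $w\alpha=-\alpha$, $w\beta=-\beta$, and $\langle\alpha,\beta^\vee\rangle$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-descent}, $\mathcal L=\co(-K_X)$ is a line bundle, so $P$ is a lattice polytope. Fix a maximal compact subgroup of $G$ containing that of $T$, representatives $n_w$ in it of the elements of $W$, and an invariant Hermitian form on $V$. A moment map for conjugation on $X\subset\Pp(\End V)$ is
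\[
\Psi([A])(\zeta)=\frac{\tr\big(\zeta(AA^*-A^*A)\big)}{k\tr(A^*A)},\qquad \zeta\in\operatorname{Lie}G .
\]
Let $\psi:\overline T\to P$ be the toric moment map, which is surjective. If $A=n_w\tau$ with $\tau\in\overline T$, then $A^*A$ and $AA^*$ are scalar on each weight space of $V$. So $\Psi(n_w\tau)$ vanishes on the root spaces, and
\[
\Psi(n_w\tau)=w\psi(\tau)-\psi(\tau).
\]
By the Kempf--Ness theorem, a tuple $(x_i)$ with $\sum\Psi(x_i)=0$ is semistable.

Let $x_p\in\overline T$ be the fixed point over $p$, and put $x=n_{s_\alpha}x_p$. It is represented by a matrix which maps the weight space $kp$ to the weight space $kq$ and kills the others. Hence $T$ fixes $x$ and acts on $\mathcal L_x$ by the character $p-q=\langle p,\alpha^\vee\rangle\alpha$. Any $s\in T$ with $\alpha(s)=-1$ acts there by the sign $\varepsilon=(-1)^{\langle p,\alpha^\vee\rangle}$. By Lemma \ref{lem-descent}, it suffices to find a semistable tuple fixed by such an $s$, on whose fiber $s$ acts by $\varepsilon$.

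In case (1), take any such $s$, and let $C\subset\overline T$ be the curve over $[p,q]$. We have $s(n_{s_\alpha}\tau)s^{-1}=n_{s_\alpha}\alpha^\vee(-1)\tau$. The torus acts on $C$ through $\alpha$, and $\alpha(\alpha^\vee(-1))=1$. So $s$ fixes the complete curve $n_{s_\alpha}C$ pointwise and acts on $\mathcal L$ along it by the constant $\varepsilon$. Choose $\tau\in C$ with $\psi(\tau)=(p+q)/2$. Then $\Psi(n_{s_\alpha}\tau)=0$, and $(n_{s_\alpha}\tau,1,\dots,1)$ is the required tuple.

In case (2), take $s=\beta^\vee(-1)$. Then $\alpha(s)=-1$, and $s$ commutes with $n_wT\subset G$. Since $\mathcal L$ is equivariantly trivial on $G$, $s$ acts trivially on $\mathcal L$ over $n_wT$, and so over its closure. Choose $\tau\in\overline T$ with $\psi(\tau)=(q+wp)/2$. Then
\[
\Psi(n_w\tau)=\tfrac12\big((p-q)-w(p-q)\big)=p-q=-\Psi(x),
\]
and $(x,n_w\tau,1,\dots,1)$ is the required tuple.
\end{proof}

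\begin{proof}[Proof of Theorem \ref{thm-gorenstein}(2) and (3)]
The first assertion of (2) follows from Proposition \ref{prop-classical}. Let $G$ be simple and simply connected, not of type $A$ or $C$, and suppose that $\fX_g(X)$ is Gorenstein. The Dynkin diagram has a subdiagram of type $D_4$, $B_3$ or $G_2$ containing roots of every length. The longest element $w$ of its Weyl group acts by $-1$ on its roots. Each of its simple roots $\alpha$ has a neighbor $\beta$ in it with $\langle\alpha,\beta^\vee\rangle$ odd.

By Lemma \ref{lem-parity}(2) and the $W$-invariance of $P$, the integer $\langle p,\alpha^\vee\rangle$ is even for all vertices $p$ and all roots $\alpha$. Since $v_1$ lies in the coroot lattice, $\langle p,v_1\rangle$ is even. But at a vertex of the facet defined by $v_1$ it equals $1+2\langle\rho,v_1\rangle$, which is odd. This proves (2).

For $\overline G$ the $v_j$ are the fundamental coweights, and $P$ is the convex hull of the orbit of the regular dominant weight $p=2\rho+\sum\alpha_i$. Every simple root $\alpha_j$ satisfies condition (1) of Lemma \ref{lem-parity}. A connected Dynkin diagram of rank at least two has an end node $j$ with $\sum_{i\neq j}\langle\alpha_i,\alpha_j^\vee\rangle=-1$, and then $\langle p,\alpha_j^\vee\rangle=3$. So if $\fX_g(\overline G)$ is Gorenstein, every simple factor of $G$ has rank one. The converse follows from Proposition \ref{prop-classical} for $\SO_3=\PGL_2$, since the construction commutes with products of groups.
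\end{proof}

\begin{remark}
The very ampleness of $\sum D_i$ proved in \cite{CM} fails for $\SL_n$ with $n\geq3$. On tuples $(A,B,1,\dots,1)$, its sections are sums of functions $\tr(\varphi\circ(\wedge^aA\otimes\wedge^bB))$ with $\varphi$ an equivariant endomorphism of $\wedge^a\Cc^n\otimes\wedge^b\Cc^n$. This module is multiplicity free, so $\varphi$ is symmetric. Hence the sections do not separate $(A,B)$ from $(A^{\mathsf T},B^{\mathsf T})$, whereas the trace of the commutator generally does.
\end{remark}

\section{The modification of the boundary}\label{sec-modification}

We now prove Theorem \ref{thm-existence}. Until Section \ref{subsec-transfer}, $G$ is nontrivial, semisimple and simply connected. Let $e$ be the exponent of its center and let $\Gamma$ be the center of $G^g$. The group $\Gamma$ acts on $A_g=\Cc[\cx(F_g,G)]$, and on $A_g[t]$ fixing $t$. We use standard facts on singularities of pairs from \cite{Kol}, and write $\ld(\fv)$ for the log discrepancy of a divisorial valuation $\fv$.

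\subsection{Graded models}

\begin{definition}
A \emph{model of index $m$} is a finitely generated, $\Gamma$-stable graded subalgebra $R\subset A_g[t]$ with rational singularities, such that
\[
R_0=\Cc,\qquad t\in R_1,\qquad R[t^{-1}]=A_g[t^{\pm1}],\qquad \omega_R\cong R(-m).
\]
A positive integer $N$ is a \emph{period} of $R$ if $z^N=1$ whenever $(z,\gamma)\in\Cc^*\times\Gamma$ fixes a point of $\Spec R$ other than the vertex. The model is \emph{balanced} if $m$ is a period and $e$ divides $m$.
\end{definition}

The units of $A_g$ are constant, so the generator of $\omega_R$ is $t^{m-1}\eta\wedge dt$. We will see that balanced models give Gorenstein Fano compactifications. To balance a model we use affine modifications in the sense of \cite{KZ}. We call two functions \emph{coprime} if their divisors have no common component.

\begin{lemma}\label{lem-lower}
Let $R$ be a model of index $m$, and let $f\in R_{k+1}^\Gamma$ be coprime to $t$. If $R'=R[f/t^k]$ has rational singularities, then it is a model of index $m-k$, and every period of $R$ is a period of $R'$.
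\end{lemma}

\begin{proof}
Since $t^k,f$ is a regular sequence, $R'=R[u]/(ut^k-f)$, with $u$ invariant of degree one. Adjunction gives $\omega_{R'}\cong R'(k-m)$. Let $(z,\gamma)$ fix a point other than the vertex. Either $u\neq0$ there, and then $z=1$, or its image in $\Spec R$ is not the vertex.
\end{proof}

\begin{lemma}\label{lem-rational}
Let $Y$ be an affine Gorenstein variety with rational singularities, and let $a,b\in\Cc[Y]$ be coprime. If $(Y,\epsilon\dv a+(1-\epsilon)\dv b)$ is klt for some $0<\epsilon<1$, then $\Cc[Y][b/a]$ is Gorenstein with rational singularities.
\end{lemma}

\begin{proof}
The spectrum $Y'$ of this ring is the hypersurface $ua=b$ in $Y\times\Cc$. If $\omega$ is a local generator of $\omega_Y$, then by adjunction $\omega/a$ generates the dualizing sheaf of $Y'$. Let $\nu:Y''\to Y'$ be a resolution and let $\fv$ be the valuation of a prime divisor of $Y''$. We have $\fv(b)\geq\fv(a)$, so the hypothesis gives $\ld_Y(\fv)>\fv(a)$. Both sides are integers, so $\omega/a$ is regular along this divisor. Thus $\nu_*\omega_{Y''}=\omega_{Y'}$. Grauert--Riemenschneider vanishing and duality now give $R\nu_*\co_{Y''}=\co_{Y'}$.
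\end{proof}

We also use two facts about rings. Rational singularities pass to invariants of reductive groups \cite{Bou}. For an ample $\Qq$-Cartier Weil divisor $D$ on a normal projective variety, the canonical module of $\bigoplus_d H^0(dD)$ is $\bigoplus_d H^0(K+dD)$ \cite{Wat}.

\subsection{Groups of classical type}

\begin{proposition}\label{prop-balancedclassical}
If $G$ is simple of classical type, a balanced model exists for every $g\geq2$.
\end{proposition}

\begin{proof}
For $\SL_n$ and $\Sp_n$ take $X$ as in Section \ref{subsec-classical}. For $\Spin_n$, $n\geq7$, take the double cover of the spinor variety branched along its boundary. In each case the boundary $E$ is a prime Cartier divisor and $-K_X=mE$, with $m$ as in the table. We will lower the index by $k$.
\[
\begin{array}{c|c|c|c}
G&m&k&m-k\\\hline
\SL_n&2n-1&n-1&n\\
\Sp_n&n+1&1&n\\
\Spin_n&2n-3&1&2n-4
\end{array}
\]
Let $E_Z$ be the reduced boundary of $Z=X^g$, and put $\widetilde R=\bigoplus_d H^0(Z,dE_Z)t^d$. This ring is Gorenstein with rational singularities. By Proposition \ref{prop-stable}, $R=\widetilde R^G$ is the section ring of $\sum D_i$. By Theorem \ref{thm-main} it is a model of index $m$.

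\emph{Periods.} For $\SL_n$, $\Sp_n$ and $\SO_n$, Proposition \ref{prop-classical} shows that $\Cc^*$ acts freely off the vertex of the spectrum of the section ring of $\sum D_i$. So $e$ is a period for $\SL_n$ and $\Sp_n$. The ring $R$ for $\Spin_n$ is finite over the ring for $\SO_n$ with its degrees doubled. The center of $\SO_n$ has order $1$ or $2$, so $2$ is a period for $n$ odd and $4$ is a period for $n$ even. In every case $m-k$ is a period of $R$ and is divisible by $e$.

\emph{Reduction.} It now suffices to find $f\in R_{k+1}^\Gamma$ and $0<\epsilon<1$ such that the divisor of $f$ on $Z$ has no component in $E_Z$ and
\begin{equation}\label{eq-klt}
\big(Z,\ \epsilon kE_Z+(1-\epsilon)\dv f\big)\quad\text{is klt.}
\end{equation}
Indeed, the log anticanonical class of this pair is $(m-k-1+\epsilon)E_Z$, a positive multiple of $E_Z$. So the cone over the pair is klt \cite[Lemma 3.1]{Kol}. By Lemma \ref{lem-rational}, $\widetilde R[f/t^k]$ has rational singularities, and hence so does its ring of invariants $R[f/t^k]$. By Lemma \ref{lem-lower} this is a balanced model.

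\emph{The groups $\Sp_n$ and $\Spin_n$.} The adjoint character $\chi$ has a pole of order two along $E$. For $\Sp_n$ this is the equality $\langle\theta,\theta^\vee\rangle=2$. For $\Spin_n$, $\chi$ is a sum of $2\times 2$ minors, so it has a simple pole on the spinor variety and a double pole on the cover. Thus $\chi$ defines a divisor $F\sim2E$ not containing $E$.

By (c), $E$ has rational singularities. It is also Gorenstein, so it is canonical, and $(X,E)$ is plt by inversion of adjunction. Therefore $(X,\epsilon E+(1-\epsilon)F)$ is klt for $\epsilon<1$ close to $1$. A product of klt pairs is klt, so $f=t^2\prod_i\chi(x_i)$ satisfies \eqref{eq-klt}.

\emph{The group $\SL_n$.} Write $\det(A+zB)=\sum_{j=0}^n\chi_jz^j$, and let $y_{ab}$ be the entries of $(A\,|\,B)$. Give weight $0$ to the entries of $A$ and weight $-b$ to those in column $b$ of $B$. The part of $\chi_j$ of largest weight is, up to sign, the minor on the columns $j+1,\dots,j+n$. Refine the weight by a term order which selects the diagonal of each minor. The initial monomial of $\chi_j$ is then $\prod_ay_{a,a+j}$. Consequently the homogeneous polynomial
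\[
(\chi_0-\chi_n)\chi_1\cdots\chi_n
\]
has a squarefree initial monomial. By semicontinuity of log canonical thresholds it defines a log canonical pair on the space of matrices, and hence on $\Gr(n,2n)$. By adjunction $(X,\sum_{j=1}^n\dv\chi_j)$ is log canonical. Here $\dv\chi_n=E$, and so $\chi_1$ does not vanish on $E$.

Let $\Lambda\subset R_n^\Gamma$ be the span of the products $\prod_i\chi_{j_i}(x_i)^n$ with $1\leq j_i\leq n$. For a divisorial valuation $\fv$ over $Z$, the order of the base ideal of $\Lambda$ is $\fv(\Lambda)=n\sum_i\min_j\fv(\chi_j(x_i))$. Log canonicity of the product of the $g$ pairs gives
\[
\fv(E_Z)+\tfrac{n-1}{n}\fv(\Lambda)\leq\sum_{i=1}^g\sum_{j=1}^n\fv(\chi_j(x_i))\leq\ld_Z(\fv).
\]
If $\fv(E_Z)=0$, then $\fv(\Lambda)=0$, while $\ld_Z(\fv)>0$. So in all cases
\[
\tfrac{n-1}{n}\big(\fv(E_Z)+\fv(\Lambda)\big)<\ld_Z(\fv).
\]
By Bertini's theorem on a log resolution of $E_Z$ and $\Lambda$, a general $f\in\Lambda$ satisfies \eqref{eq-klt} with $\epsilon=1/n$. It vanishes on no component of $E_Z$.
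\end{proof}

\subsection{Free groups of large rank}

\begin{proposition}\label{prop-balancedlarge}
For every $G$, a balanced model exists for all sufficiently large $g$.
\end{proposition}

\begin{proof}
We first build a model whose index grows with $g$ while its period stays bounded. For $\SL_2$ it comes from the filtration used by Whang \cite{Wha}.

\emph{The index.} Fix a primitive regular dominant cocharacter $v$, and put
\[
\mathcal B=\bigoplus_{d\geq0}\ \bigoplus_{\langle\lambda,v\rangle\leq d}(V_\lambda^*\otimes V_\lambda)t^d\subset\Cc[G][t],\qquad
\widetilde R=\mathcal B\otimes_{\Cc[t]}\cdots\otimes_{\Cc[t]}\mathcal B,
\]
with $g$ factors. By (a) and (b), $\widetilde R$ is the section ring of the boundary divisor of the Fano compactification of the group $G^g$ given by the single cocharacter $(v,\dots,v)$. Its spectrum is normal and spherical, so it has rational singularities. It carries the volume form $t^{m-1}\Omega\wedge dt$, where
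\[
m=1+g\langle2\rho,v\rangle .
\]
The element $t$ is prime, since the filtration comes from a valuation, and $\widetilde R[t^{-1}]$ is factorial. Hence $\widetilde R$ is factorial.

The divisor $t=0$ is $(\Spec\mathcal B/t)^g$. The group $G_\ad$ acts faithfully on $\Spec\mathcal B/t$, because $\mathcal B/t\cong\Cc[G]$ as a module. So some finite set of points has trivial common stabilizer, and for large $g$ the divisor $t=0$ has a point with trivial stabilizer. Together with Proposition \ref{prop-volume}, this verifies the hypothesis of Lemma \ref{lem-knop}. Thus $R=\widetilde R^G$ is a model of index $m$.

\emph{The period.} Let $M$ be a finite-dimensional graded submodule which generates $\mathcal B$. Then $R$ is a quotient of $\operatorname{Sym}(M^{\oplus g})^G$. By Weyl's polarization theorem \cite{Wey}, for $g\geq\dim M$ the latter ring is generated by polarizations of generators for $\dim M$ copies of $M$. So $R$ is generated in degrees at most some $d_0$ independent of $g$.

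Put $N=e\cdot d_0!$. We may choose homogeneous generators which are eigenvectors for $\Gamma$, and then each has a power in $R_N^\Gamma$. Therefore
\begin{equation}\label{eq-free}
\text{the vertex is the only common zero of }R_N^\Gamma .
\end{equation}
This condition implies that $N$ is a period.

\emph{Balancing.} Let $R$ be any model of index $m>N$ satisfying \eqref{eq-free}, and let $f\in R_N^\Gamma$ be general. Then $f$ is coprime to $t$. The ring $R/f$ is Gorenstein with $a$-invariant $N-m<0$, and by Bertini's theorem it has rational singularities off the vertex. By the Flenner--Watanabe criterion \cite{Fle}, it has rational singularities everywhere.

Put $u=f/t^{N-1}$ and $R'=R[u]$, so that $R'/u=R/f$. A variety has rational singularities along a Cartier divisor which has them \cite{Elk}. So $R'$ has rational singularities at the vertex, and hence everywhere by the grading. By Lemma \ref{lem-lower}, $R'$ is a model of index $m-N+1$. It satisfies \eqref{eq-free}, because $u^N$ is invariant of degree $N$.

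Each such step adds $1$ to the index modulo $N$. Take $g$ so large that the initial index exceeds $N^2$. After at most $N-1$ steps the index is a positive multiple of $N$, and the model is balanced.
\end{proof}

\subsection{Passing to reductive groups}\label{subsec-transfer}

Let a finite group act on a Gorenstein Fano variety $Y$ with rational singularities. Call the action \emph{special} if all stabilizers act trivially on the fibers of $\omega_Y$. This property passes to subgroups and to products. In a special action no element is a pseudo-reflection, so the quotient map is \'etale in codimension one, and $\omega_Y$ descends to the canonical sheaf of the quotient. The quotient is therefore Gorenstein Fano with rational, hence canonical, singularities.

\begin{proposition}\label{prop-transfer}
Suppose that the simply connected group $G$ has a balanced model $R$. Let $S$ be a torus, possibly trivial, and let $\Phi\subset G\times S$ be a finite central subgroup with $\Phi\cap S=1$. Then $\cx(F_g,G\times S)$ has a Gorenstein Fano compactification with rational singularities on which the action of $\Phi^g$ is special.
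\end{proposition}

\begin{proof}
Let $m$ be the index of $R$, let $l=g\dim S$, and put
\[
R^+=R[y_0,\dots,y_l]/(y_0\cdots y_l-t).
\]
We give each $y_i$ degree $1$ and $R_d$ degree $d(l+1)$. Apply Lemma \ref{lem-rational} to $R[y_1,\dots,y_l]$ with $a=y_1\cdots y_l$ and $b=t$. For $\epsilon<1$ close to $1$ the pair in that lemma is a product of klt pairs, so $R^+$ has rational singularities. Its canonical module is freely generated by
\[
t^m\,\eta\wedge\frac{dy_0}{y_0}\wedge\dots\wedge\frac{dy_l}{y_l},
\]
which has degree $m^+=m(l+1)$.

The open set $t\neq0$ of $Y=\Proj R^+$ is $\cx(F_g,G)\times S^g=\cx(F_g,G\times S)$, with coordinates $y_i/y_0$ on $S^g$. Lift the action of $\Phi^g$ to $R^+\subset A_g[y_0,\dots,y_l]$ by fixing $y_0$. Since $\Phi$ embeds in the center of $G$, it multiplies the $y_i$ and $t$ by $e$th roots of unity. As $e$ divides $m$, the generator above is invariant.

Let $(z,\gamma)\in\Cc^*\times\Phi^g$ fix a point of $\Spec R^+$ other than the vertex. If some $y_i$ is nonzero there, then $z^e=1$. Otherwise its image in $\Spec R$ is not the vertex. That image is fixed by $(\zeta z^{l+1},\bar\gamma)$, where $\zeta^e=1$ and $\bar\gamma$ is the image of $\gamma$ in $\Gamma$. In both cases $z^{m^+}=1$.

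It follows that $\co_Y(m^+)$ is an ample line bundle, and that stabilizers in $\Phi^g$ act trivially on its fibers. Now $\omega_Y$ is the sheaf associated with $\omega_{R^+}$ \cite{GW}, so it is equivariantly isomorphic to $\co_Y(-m^+)$. Finally, $Y$ has rational singularities by \cite{Bou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
If $G$ is a torus, projective space will do. Otherwise write $G=(G^{sc}\times S)/\Phi$, where $G^{sc}$ is the simply connected cover of $[G,G]$ and $S$ is the connected center of $G$. Then $\Phi\cap S=1$ and $\cx(F_g,G)=\cx(F_g,G^{sc}\times S)/\Phi^g$. Case (3) follows from Propositions \ref{prop-balancedlarge} and \ref{prop-transfer}. The case where $[G,G]$ is simple of classical type follows from Propositions \ref{prop-balancedclassical} and \ref{prop-transfer}.

Choose $g_0$ so that Proposition \ref{prop-balancedlarge} applies to the five exceptional simply connected groups for all $g\geq g_0$. If $G$ is semisimple and satisfies (1) or (2), every simple factor of $G^{sc}$ has a balanced model. Apply Proposition \ref{prop-transfer} to each factor and its full center, with $S$ trivial. The action of $\Phi^g$ on the product of the resulting varieties is special, and its quotient is the required compactification.
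\end{proof}

The cases not covered have $g$ small, and $G$ either has an exceptional factor or has both a positive-dimensional center and several simple factors.

\begin{question}\label{question}
Does $\cx(F_g,G)$ have a Gorenstein Fano compactification in these cases too? In particular, does $\cx(F_2,G_2)$ have one?
\end{question}

\end{document}
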